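\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title[Random obstacles: a short proof]
{Non-existence of positive stationary solutions in the random obstacle model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random obstacles, depinning, concave envelope, first moment method}
\subjclass[2020]{35R60, 35B09, 82C44}

\begin{abstract}
We study an interface pushed by a constant force through a lattice of
obstacles whose random strengths have exponential tails. Coville, Dirr and
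Luckhaus proved that, for a large force, the stationary solutions of the
Dirichlet problem on $[-N+\delta,N-\delta]$ lie above a triangle of height of
order $N$, except on an event of exponentially small probability. We give a
short, self-contained proof, which rests on a concave envelope and the
computation of one expectation. It applies to all supersolutions and replaces
the triangle by a parabola of height of order $N^2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an interface in the plane which is the graph of a function
$u(\cdot,t)$ and moves according to
\begin{align}
&u_t=u_{xx}+f(x,u,\omega)+F\quad\text{in }\R\times\R^+,\label{evol}\\
&u(x,0)=0.\label{init}
\end{align}
The constant $F>0$ drives the interface upwards, and the random field $f$
describes obstacles which hold it back. The question is whether a finite force
can prevent pinning although the obstacle strengths are unbounded. Coville,
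Dirr and Luckhaus \cite{CDL} showed that it can when the strengths have
exponential tails. Their main theorem is a lower bound for stationary solutions
on long intervals, and it implies that no global nonnegative stationary
solution exists.

The purpose of this paper is to give a simpler proof of that theorem. The proof
also yields a lower bound of the optimal order.

Equation \eqref{evol} is a quenched Edwards--Wilkinson model; see \cite{BN} for
the physical background. For related obstacle fields, pinning is known to occur
when the force is small \cite{DDS}, and for every force when the tails are
heavy enough \cite{DJS}. Criteria for ballistic motion are given in \cite{BT}
for discrete interfaces and in \cite{FI} for curvature flows with bounded
coefficients.

The work closest to ours, besides \cite{CDL}, is that of Dondl and Scheutzow.
In \cite{DS12} they prove that the interface \eqref{evol}--\eqref{init} has
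positive mean speed for large $F$, which gives a second proof of
non-existence, and in \cite{DS17} they treat a lattice version in every
dimension. They replace the large deviation argument of \cite{CDL} by a
supermartingale. To pass from the continuum to the lattice, however,
\cite{DS12} still needs the auxiliary equation of \cite{CDL}, its
discretization by tangents, and its estimate of the time that a steep path
spends in each obstacle, together with an exponential bound for maximal
averages of the strengths.

We take two ideas from these papers. Indexing discrete paths by their second
differences is due to \cite{CDL}, and collecting all paths in one exponentially
weighted sum is due to \cite{DS12,DS17}. The simplification comes from working
with the gap between the obstacle-free solution and $u$. A concave envelope,
used as in the classical Alexandrov--Bakelman--Pucci estimate
\cite[Section 9.1]{GT}, makes this gap concave. A concave function stays within
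one second difference of its chord, whatever the slope of the chord. Hence, for
a given discrete path and a given $x$, only a few obstacles can be met, and
Jensen's inequality integrates this information in $x$. We never have to
estimate how many obstacles a steep path crosses or how long it stays in them.
None of the tools listed in the previous paragraph is needed, nor is the case
analysis of crossings in \cite[Section 6]{CDL}.

The paper is organised as follows. Section \ref{sec:results} contains the model
and the statements. Sections \ref{sec:envelope}, \ref{sec:round} and
\ref{sec:prob} contain one lemma each: the reduction to concave functions,
their discretization, and the first moment bound. Section \ref{sec:final}
combines them.

\section{Results and Definitions}\label{sec:results}

\subsection{The random field $f$}

Fix $0<\delta<1/2$ and $\lambda_0>0$, and let $\Z^*:=\Z+1/2$. The obstacles are
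the disjoint squares $(i,j)+[-\delta,\delta]^2$ with $(i,j)\in\Z\times\Z^*$.

\begin{definition}[Random field]
Let $\phi\not\equiv0$ be a smooth nonnegative function supported in
$[-\delta,\delta]^2$. Let $l(i,j)$, $(i,j)\in\Z\times\Z^*$, be independent,
identically distributed, nonnegative random variables with
$\P(l(i,j)>r)\le e^{-\lambda_0r}$ for $r\ge0$. We set
\[
W(x,y):=\sum_{(i,j)\in\Z\times\Z^*}l(i,j)\,\phi(x-i,y-j),\qquad f:=g-W,
\]
where $g$ is any nonnegative continuous function, possibly random.
\end{definition}

This includes the field of \cite{CDL}, where the $l(i,j)$ are exponential and
$g$ is chosen to give $f$ mean zero. With
$\lambda:=\lambda_0/(2\|\phi\|_\infty)$, the tail bound gives
\begin{equation}\label{moment}
\E\,e^{\lambda\|\phi\|_\infty l(i,j)}
\le 1+\int_0^\infty\frac{\lambda_0}{2}\,e^{-\lambda_0r/2}\,dr=2 .
\end{equation}
Our constants depend only on $\lambda$:
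\[
B:=2e^{2\lambda}\sum_{k\ge1}(k+2)e^{-\lambda k/2}\in(1,\infty),
\qquad F_*:=\frac4\lambda\log(eB).
\]

\subsection{Results}

For an integer $N\ge1$ write $M:=N-\delta$ and $J:=[-M,M]$. The stationary
Dirichlet problem is
\begin{equation}\label{dirichlet}
u''+f(x,u,\omega)+F=0\quad\text{on }J,\qquad u(\pm M)=0 .
\end{equation}
Since $g\ge0$, each of its solutions satisfies
\begin{equation}\label{super}
u\in C^2(J),\qquad u''+F\le W(x,u)\quad\text{on }J,\qquad u(\pm M)\ge0 .
\end{equation}

\begin{theo}\label{main}
Let $F>0$ and $N\ge1$. With probability at least $1-e^{-N}$, every function $u$
satisfying \eqref{super} obeys
\begin{equation}\label{parabola}
u(x)\ge\frac{F-F_*}{2}\,(M^2-x^2)\quad\text{for all }x\in J .
\end{equation}
In particular, let $F>F_0:=F_*+2$, $K>0$ and $N\ge K+1$. Then, with probability
at least $1-e^{-N}$, every solution of \eqref{dirichlet} obeys
\begin{equation}\label{triangle}
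u(x)\ge\big(K(N-1)-K|x|\big)_+\quad\text{for all }x\in[-N+\delta,N-\delta].
\end{equation}
\end{theo}

The second assertion is the main theorem of \cite{CDL}, with $C=1$ in the bound
$1-Ce^{-N/C}$ stated there and with arbitrary $K$. The order $N^2$ in
\eqref{parabola} is optimal, because for $g=0$ every solution of
\eqref{dirichlet} lies below the obstacle-free solution
\[
P(x):=\frac F2\,(M^2-x^2).
\]

\begin{cor}\label{cor}
Let $F>F_*$. Almost surely the following hold.
\begin{enumerate}
\item Equation \eqref{evol} has no global nonnegative stationary solution.
\item Every nonnegative classical solution of \eqref{evol}--\eqref{init}
satisfies $u(x,t)\to+\infty$ as $t\to\infty$, for all $x\in\R$.
\end{enumerate}
\end{cor}

The solution of \eqref{evol}--\eqref{init} constructed in
\cite[Section 3.1]{CDL} is nonnegative, so the second part applies to it.

\section{Concave envelope and auxiliary problem}\label{sec:envelope}

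From now on $F$ and $N$ are fixed. Let $\CC$ be the set of concave Lipschitz
functions $w:J\to\R$ with $w(\pm M)=0$. For $w\in\CC$ let
\[
D(w):=w'(-M)-w'(M)\in[0,\infty)
\]
be the total decrease of the slope, the derivatives being one-sided.

If $g=0$ and $u$ solves \eqref{dirichlet}, then $w=P-u$ satisfies
$-w''=W(x,P-w)\ge0$. Thus $w\in\CC$, and $D(w)$ is the total force that the
obstacles exert on $u$. The first lemma reduces the general case to an
inequality of this kind.

\begin{lem}\label{envelope}
If $u$ satisfies \eqref{super}, then there is $w\in\CC$ with $u\ge P-w$ and
\begin{equation}\label{balance}
D(w)\le\int_JW\big(x,P(x)-w(x)\big)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $v:=P-u$, and let $w$ be the least concave majorant of $v_+$ on $J$. As
$v(\pm M)\le0$, we have $v_+\le w\le\|v'\|_\infty(M-|x|)$. Hence $w\in\CC$ and
$u\ge P-w$.

Take $p\ne0$ with $w'(M)<p<w'(-M)$. Let $\ell$ be the lowest affine function of
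slope $p$ which lies above $v_+$ on $J$, and let $\xi$ be a point of contact.
Since $v_+\le w\le\ell$, the function $\ell$ also touches $w$ at $\xi$, so the
choice of $p$ excludes $\xi=\pm M$. Moreover $\ell(\xi)>0$, because $\ell$ is
nonconstant and nonnegative on $J$. Therefore $v(\xi)=w(\xi)=\ell(\xi)$, and
$v-\ell$ has an interior maximum at $\xi$. This shows that $p=v'(\xi)$ with
\[
\xi\in\Gamma:=\{x\in J:\ v(x)=w(x),\ v''(x)\le0\}.
\]
On $\Gamma$ we have $|v''|=u''+F\le W(x,u)=W(x,P-w)$. Writing $|v'(\Gamma)|$
for the Lebesgue measure of the image of $\Gamma$ under the $C^1$ map $v'$, we
obtain
\[
D(w)\le|v'(\Gamma)|\le\int_\Gamma|v''|\,dx\le\int_JW(x,P-w)\,dx.\qedhere
\]
\end{proof}

\section{A priori estimates on the discretized path}\label{sec:round}

We use the equally spaced nodes $x_i:=iM/N$, $-N\le i\le N$. For each of the
$n:=2N-1$ integers $i$ with $|i|<N$, let $I_i:=[i-\frac12,i+\frac12]$. All sums
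and products over $i$ run over these integers. Since $|x_i-i|\le\delta<1/2$ at
every node, $I_i\subset[x_{i-1},x_{i+1}]$. Above $I_i$ the field $W$ involves
only the column $l(i,\cdot)$, and above $J\setminus\bigcup_iI_i$ it vanishes.

\begin{definition}[Discrete paths]
Let $\ZZ$ be the set of integer sequences $z=(z_{-N},\dots,z_N)$ with
$z_{\pm N}=0$ and
\[
k_i:=2z_i-z_{i-1}-z_{i+1}+2\ge1\quad\text{for }|i|<N .
\]
For $z\in\ZZ$, let $c_i$ be the affine function with
$c_i(x_{i\pm1})=z_{i\pm1}$.
\end{definition}

A path $z\in\ZZ$ is determined by the numbers $k_i$, since an affine sequence
which vanishes at both ends is zero.

\begin{lem}\label{round}
For every $w\in\CC$ there is $z\in\ZZ$ such that
\[
\sum_ik_i\le D(w)+4n
\qquad\text{and}\qquad
0\le w-c_i\le k_i+1\ \text{ on }I_i\text{ for all }|i|<N.
\]
\end{lem}

\begin{proof}
Let $z_i:=\lfloor w(x_i)\rfloor$ and $d_i:=2w(x_i)-w(x_{i-1})-w(x_{i+1})\ge0$.
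The rounding errors lie in $[0,1)$, so $d_i<k_i<d_i+4$. In particular
$z\in\ZZ$. The sum of the $d_i$ telescopes, and by concavity it is at most
$(M/N)D(w)\le D(w)$. This proves the first bound.

On $[x_{i-1},x_{i+1}]$ let $\psi$ be $w$ minus its chord over this interval.
Then $\psi$ is concave and nonnegative, so
\[
0\le\psi(x)\le\psi(x)+\psi(2x_i-x)\le2\psi(x_i)=d_i\le k_i .
\]
The chord exceeds $c_i$ by an amount in $[0,1)$, which gives the second bound.
\end{proof}

\section{Probabilistic Estimates}\label{sec:prob}

We now bound the right-hand side of \eqref{balance} for all $w\in\CC$ at once.

\begin{lem}\label{firstmoment}
There is a random variable $Z>0$ with $\E Z\le B^n$ such that, for every
$w\in\CC$,
\[
\int_JW\big(x,P(x)-w(x)\big)\,dx\le\frac12D(w)+\frac1\lambda\log Z .
\]
\end{lem}

\begin{proof}
For $z\in\ZZ$, $|i|<N$ and $x\in I_i$ define
\[
Y_i(x):=\max_{0\le s\le k_i+1}W\big(x,P(x)-c_i(x)-s\big),
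\qquad X_i(z):=\int_{I_i}Y_i(x)\,dx ,
\]
and let
\[
Z:=\sum_{z\in\ZZ}\ \prod_i\exp\Big(\lambda\big(X_i(z)-\tfrac12k_i+2\big)\Big).
\]
Given $w$, take $z$ from Lemma \ref{round}. Then $W(x,P-w)\le Y_i$ on $I_i$, so
\[
\int_JW(x,P-w)\,dx-\frac12D(w)
\le\sum_i\big(X_i(z)-\tfrac12k_i+2\big)\le\frac1\lambda\log Z .
\]

To estimate $\E Z$, fix $z$. The maximum defining $Y_i(x)$ is taken over a
deterministic vertical segment of length $k_i+1$. As $2\delta<1$, this segment
meets at most $k_i+2$ obstacles. Bounding the maximum of the exponentials by
their sum, we get $\E e^{\lambda Y_i(x)}\le2(k_i+2)$ from \eqref{moment}. Since
$I_i$ has length one, Jensen's inequality gives
\[
\E\,e^{\lambda X_i(z)}\le\int_{I_i}\E\,e^{\lambda Y_i(x)}\,dx\le2(k_i+2).
\]
The variables $X_i(z)$ depend on different columns, so they are independent.
Because $z$ is determined by the positive integers $k_i$, we conclude that
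\[
\E Z\le\sum_{z\in\ZZ}\ \prod_i2(k_i+2)e^{2\lambda-\lambda k_i/2}
\le\Big(\sum_{k\ge1}2(k+2)e^{2\lambda-\lambda k/2}\Big)^n=B^n.\qedhere
\]
\end{proof}

\section{Final Argumentation}\label{sec:final}

\subsection{Proof of Theorem \ref{main}}

By Markov's inequality, the event $\{Z\le(eB)^n\}$ has probability at least
$1-e^{-n}\ge1-e^{-N}$. Suppose that it occurs, let $u$ satisfy \eqref{super},
and take $w$ from Lemma \ref{envelope}. By \eqref{balance} and Lemma
\ref{firstmoment}, $D(w)\le\frac12D(w)+\frac1\lambda\log Z$. As $n\le2M$, this
gives
\[
D(w)\le\frac{2n}{\lambda}\log(eB)\le F_*M .
\]
By concavity, $w(x)\le w'(-M)(M+x)$ and $w(x)\le-w'(M)(M-x)$. Multiplying these
inequalities by $M-x$ and $M+x$ respectively and adding them, we find
\[
w(x)\le\frac{D(w)}{2M}\,(M^2-x^2)\le\frac{F_*}{2}\,(M^2-x^2).
\]
Since $u\ge P-w$, this proves \eqref{parabola}. If $F>F_*+2$ and $N\ge K+1$,
then $M\ge K$, and on $J$
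\[
u(x)\ge M^2-x^2\ge M(M-|x|)\ge K(N-1-|x|)_+ ,
\]
which is \eqref{triangle}.\qed

\begin{remark}
The proof uses only \eqref{moment} and the independence of different columns.
The strengths within a column may be dependent, and they need not have the same
law. Likewise, each obstacle may have its own smooth nonnegative profile
supported in its square, provided $\|\phi\|_\infty$ is replaced by a common
bound for the profiles.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}

By the Borel--Cantelli lemma, almost surely the first assertion of Theorem
\ref{main} holds for all large $N$. Fix such a realization.

A global nonnegative stationary solution would satisfy \eqref{super} for every
$N$. Then $u(0)\ge\frac12(F-F_*)M^2$ for all large $N$, which is impossible.
This proves (1).

For (2) we argue by comparison, as in \cite{CDL}. We use the following standard
fact \cite[Section 3]{Sa}. Let $h$ be smooth, and let
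$\underline u\le\overline u$ be a smooth subsolution and a smooth supersolution
of $U''+h(x,U)=0$ on $J$, $U(\pm M)=0$. Then the solution of
$V_t=V_{xx}+h(x,V)$, $V(\pm M,t)=0$, starting from $\underline u$, exists for
all times and increases to a classical stationary solution $U$.

Take $h=F-W$, $\underline u=0$ and $\overline u=P$. These are admissible
because $W(x,0)=0$ and $W\ge0$. The limit $U$ satisfies \eqref{super}. If $u$
is as in (2), then $u\ge V$ on $J\times\R^+$ by the comparison principle on the
bounded interval $J$, since $g\ge0$ and $u\ge0$. Hence, for each $x\in\R$ and
all large $N$,
\[
\liminf_{t\to\infty}u(x,t)\ge U(x)\ge\frac{F-F_*}{2}\,(M^2-x^2).
\]
Letting $N\to\infty$ proves (2).\qed

\end{document}
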